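# A short construction of weakly null ω_n-sequences without unconditional subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez-Abad and Todorcevic proved that for every $n<\omega$ there is a normalized weakly null sequence of length $\omega_n$ with no infinite unconditional subsequence. We give a short, self-contained proof. It replaces their $\varrho$-functions, Ramsey theory and positional graphs by an elementary induction on $n$ and a random choice of signs.

## 1. Introduction

A sequence $(e_\alpha)_{\alpha<\kappa}$ in a Banach space $X$ is *weakly null* if $\{\alpha:|f(e_\alpha)|\ge\delta\}$ is finite for all $f\in X^*$ and $\delta>0$. A subsequence $(e_\alpha)_{\alpha\in A}$ is *unconditional* if there is a constant $K$ such that changing the signs of coefficients in any finite linear combination multiplies its norm by at most $K$. We write $c_{00}(\kappa)$ for the space of finitely supported scalar functions on $\kappa$. Scalars may be real or complex.

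**Theorem.** *For every $n<\omega$ there is a norm on $c_{00}(\omega_n)$ for which the unit vectors $(e_\alpha)_{\alpha<\omega_n}$ form a normalized, monotone, weakly null Schauder basis of the completion, with no infinite unconditional subsequence.*

*More precisely, every infinite $A\subseteq\omega_n$ supports block sequences $(x_i)_{i<\omega}$ and $(y_i)_{i<\omega}$ such that $y_i$ differs from $x_i$ only in the signs of its coordinates, and*
$$\Big\|\sum_i\lambda_ix_i\Big\|\ge\sum_i|\lambda_i|,\qquad \Big\|\sum_i\lambda_iy_i\Big\|\le 2\max_i|\lambda_i| \tag{$*$}$$
*for all finitely supported scalar sequences $(\lambda_i)$.*

### Previous results

Maurey and Rosenthal [9] constructed the first normalized weakly null sequence, of length $\omega$, without unconditional subsequences. Argyros, Lopez-Abad and Todorcevic [2] reached length $\omega_1$, by constructing a reflexive space of density $\aleph_1$ with no unconditional basic sequence. The result for every $\omega_n$ is the main theorem of Lopez-Abad and Todorcevic [7, Theorems 3.8 and 4.1]. The range of lengths is optimal in the following sense: relative to a measurable cardinal, it is consistent that every normalized weakly null sequence of length $\omega_\omega$ has an infinite unconditional subsequence [5].

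The proof in [7] is the only one I know for general $n$. It has four stages.

1. Take injective subadditive $\varrho$-functions on $\omega_1,\dots,\omega_n$ from the theory of walks on ordinals [10], and compose them into functions of up to $n+1$ variables.
2. Use Ramsey's theorem and the Erdős–Rado canonization theorem to find, inside every infinite set, an infinite subset on which these functions are shift-increasing and min-dependent.
3. Deduce that a certain family of finite sets has a countable colouring under which two sets of the same colour meet in a common initial segment and boundedly many further points.
4. Use this description of intersections to compare pairs of Maurey–Rosenthal special sequences.

### What is new

The existence statement belongs to [7]. The contribution here is the proof, which also gives $(*)$ at no extra cost.

We do not need to know what the intersections of equally coloured sets look like. It is enough that a given $m$-element set has only *polynomially many* such intersections, because random signs then nearly cancel on all of them at once. A colouring with this weaker property exists on *all* sets of size at most $m$, by a direct induction (Lemma 1). This replaces stages 1–3, and no passage to homogeneous subsets is needed. Stage 4 reduces to the fact that two branches of a tree split at most once. The proof uses none of the cited results.

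Several ingredients are borrowed. Lacunary block sizes, with the size of each block coding earlier information, come from Maurey and Rosenthal [9]. Stepping down from $\omega_{n+1}$ to $\omega_n$ by fixing the largest element of a finite set is the classical device of Sierpiński and Kuratowski [6]. It has been applied to compression schemes in [3] and to VC-dimension in [4]. The random-sign bound is the standard first estimate of discrepancy theory [1]. Random signs in the separable Maurey–Rosenthal space were studied by Lopez-Abad and Tradacete [8].

## 2. Two lemmas

Write $[\Gamma]^{\le m}$ for the family of subsets of $\Gamma$ with at most $m$ elements.

**Lemma 1.** *Let $m\ge1$ and $|\Gamma|\le\aleph_n$. There is a colouring $c:[\Gamma]^{\le m}\to\omega$ such that, for every set $s$ with $|s|\le m$ and every colour $k$, at most $m^{2n}$ nonempty sets have the form $s\cap t$ with $c(t)=k$.*

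*Proof.* For $n=0$, take $c$ injective.

Assume the lemma for $n$. To prove it for $n+1$, it suffices to treat $\Gamma=\omega_{n+1}$. For each $\beta<\omega_{n+1}$, the interval $[0,\beta]$ has cardinality at most $\aleph_n$. Let $c_\beta$ be a colouring for this interval given by the induction hypothesis. Put
$$c(t)=\{\,c_\beta(t\cap[0,\beta]):\beta\in t\,\}.$$
This is a subset of $\omega$ with at most $m$ elements. So there are countably many colours, and they may be relabelled by integers.

Fix $s$ and a colour $C\in[\omega]^{\le m}$. Suppose that $c(t)=C$ and $s\cap t\neq\emptyset$. Let $\beta=\max(s\cap t)$ and $t'=t\cap[0,\beta]$. Then
$$s\cap t=s\cap t',\qquad \beta\in s,\qquad c_\beta(t')\in C.$$
There are at most $m$ possibilities for $\beta$, and at most $m$ for $c_\beta(t')$. Once these are fixed, there are at most $m^{2n}$ possibilities for $s\cap t'$. The total is at most $m^{2n+2}$. ∎

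From now on $n$ is fixed.

**Lemma 2.** *For all sufficiently large $m$, we can write $[\omega_n]^{\le m}=\bigcup_{k<\omega}\mathcal F_k$, where each $\mathcal F_k$ is closed under initial segments and has the following property. For every $m$-element set $s\subseteq\omega_n$ there are signs $(\varepsilon_\alpha)_{\alpha\in s}$ such that*
$$\Big|\sum_{\alpha\in s\cap t}\varepsilon_\alpha\Big|\le m^{3/4}\qquad\text{for all }t\in\mathcal F_k .$$

*Proof.* Let $\mathcal F_k$ consist of $\emptyset$, the sets of colour $k$ in Lemma 1, and their initial segments. Fix $k$ and $s$. Each of the intersections counted in Lemma 1 has at most $m$ nonempty initial segments. Hence there are at most $m^{2n+1}$ nonempty sets $u=s\cap t$ with $t\in\mathcal F_k$.

Choose the signs independently and uniformly at random. For such a set $u$, the sum $S=\sum_{\alpha\in u}\varepsilon_\alpha$ satisfies $\mathbb E\,e^{rS}=(\cosh r)^{|u|}\le e^{mr^2/2}$. Markov's inequality with $r=\pm m^{-1/4}$ gives
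$$\mathbb P\big(|S|>m^{3/4}\big)\le 2e^{-\sqrt m/2}.$$
So suitable signs exist as soon as $2m^{2n+1}e^{-\sqrt m/2}<1$. ∎

## 3. Proof of the theorem

### The norm

Assign distinct integers $j(\sigma)\ge4$ to the finite sequences $\sigma\in\omega^{<\omega}$, and put
$$m_\sigma=4^{j(\sigma)^2},\qquad w_\sigma=2^{-j(\sigma)}.$$
Take all the $j(\sigma)$ large enough for Lemma 2 to apply to $m=m_\sigma$, and let $\mathcal F_{\sigma,k}$ $(k<\omega)$ be the resulting families. We have
$$\sum_\sigma w_\sigma\le1,\qquad m_\sigma^{-1/4}\le w_\sigma^2,\qquad \frac{\min(m_\sigma,m_\tau)}{\sqrt{m_\sigma m_\tau}}\le w_\sigma w_\tau\quad(\sigma\ne\tau). \tag{1}$$
The second inequality uses $j(\sigma)\ge 4$. The third uses $|j^2-l^2|\ge j+l$ for distinct positive integers $j,l$.

For $x\in c_{00}(\omega_n)$ define
$$p_{\sigma,k}(x)=\frac1{\sqrt{m_\sigma}}\,\sup_{t\in\mathcal F_{\sigma,k}}\Big|\sum_{\alpha\in t}x(\alpha)\Big|,
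\qquad
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{a:\,\omega\to\omega}\ \sum_{h<\omega}p_{a|h,\,a(h)}(x)\Big\},$$
where $a|h=(a(0),\dots,a(h-1))$.

Since $p_{\sigma,k}(e_\alpha)\le m_\sigma^{-1/2}\le w_\sigma$, we have $\|e_\alpha\|=1$. In particular $\|\cdot\|$ is finite, and it is a norm. The families $\mathcal F_{\sigma,k}$ are closed under initial segments, so restricting $x$ to an initial segment of $\omega_n$ does not increase $\|x\|$. Thus $(e_\alpha)$ is a normalized monotone Schauder basis of the completion $X$.

### The basis is weakly null

Call a vector *$\tau$-flat* if it has exactly $m_\tau$ nonzero coordinates, each of modulus $m_\tau^{-1/2}$. If $x$ is $\tau$-flat, then $p_{\sigma,k}(x)\le\min(m_\sigma,m_\tau)/\sqrt{m_\sigma m_\tau}$. By (1), for every $k$,
$$p_{\tau,k}(x)\le1,\qquad p_{\sigma,k}(x)\le w_\sigma w_\tau\quad(\sigma\neq\tau). \tag{2}$$
In particular $\|x\|\le2$.

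Suppose that $f\in X^*$ and $|f(e_\alpha)|\ge\delta>0$ for infinitely many $\alpha$. Then for every $\tau$ there is a $\tau$-flat vector $x$ with $|f(x)|\ge\delta\sqrt{m_\tau}$. So $\delta\sqrt{m_\tau}\le2\|f\|$ for every $\tau$, which is impossible.

### No infinite subsequence is unconditional

Let $A\subseteq\omega_n$ be infinite. We may assume that it has order type $\omega$. Recursively choose successive finite subsets $s_0<s_1<\cdots$ of $A$ and integers $b(0),b(1),\dots$ such that
$$|s_i|=m_{b|i},\qquad s_i\in\mathcal F_{b|i,\,b(i)}.$$
At step $i$ the sequence $b|i$ is already known. Take any $s_i$ of the required size above the earlier sets. Then $b(i)$ exists because the families $\mathcal F_{b|i,k}$ $(k<\omega)$ cover all sets of that size.

Apply Lemma 2 to $s_i$ and $\mathcal F_{b|i,\,b(i)}$ to get signs $(\varepsilon_\alpha)_{\alpha\in s_i}$, and put
$$x_i=\frac1{\sqrt{|s_i|}}\sum_{\alpha\in s_i}e_\alpha,\qquad y_i=\frac1{\sqrt{|s_i|}}\sum_{\alpha\in s_i}\varepsilon_\alpha e_\alpha .$$
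Both vectors are $(b|i)$-flat. By the choice of signs and (1),
$$p_{b|i,\,b(i)}(y_i)\le m_{b|i}^{-1/4}\le w_{b|i}^2. \tag{3}$$

*Lower estimate.* Let $x=\sum_i\lambda_ix_i$. Taking $t=s_i$ shows that $p_{b|i,\,b(i)}(x)\ge|\lambda_i|$. Taking $a=b$ in the definition of the norm gives $\|x\|\ge\sum_i|\lambda_i|$.

*Upper estimate.* Let $y=\sum_i\lambda_iy_i$ with all $|\lambda_i|\le1$. Clearly $\|y\|_\infty\le1$. Fix $a:\omega\to\omega$. The inequality
$$p_{a|h,\,a(h)}(y_i)\le w_{a|h}\,w_{b|i}$$
holds by (2) if $a|h\ne b|i$. It holds by (3) if $a|h=b|i$ and $a(h)=b(i)$. In the remaining case, $h=i$ is the first place where $a$ and $b$ differ. This happens for at most one pair $(h,i)$, and for that pair the left side is at most $1$, by (2). Therefore
$$\sum_h p_{a|h,\,a(h)}(y)\le\sum_{h,i}p_{a|h,\,a(h)}(y_i)\le1+\Big(\sum_h w_{a|h}\Big)\Big(\sum_i w_{b|i}\Big)\le2 .$$

This proves $(*)$. For every $N$, the vectors $\sum_{i<N}x_i$ and $\sum_{i<N}y_i$ are supported in $A$ and differ only in the signs of their coordinates. The first has norm at least $N$, and the second has norm at most $2$. So $(e_\alpha)_{\alpha\in A}$ is not unconditional. ∎

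## 4. The criterion for other cardinals

Theorem 4.1 of [7] gives a sufficient condition for such a basis to exist on an arbitrary cardinal $\kappa$. It is not needed above, but the same argument proves it under a weaker largeness assumption.

Suppose that $\mathcal B$ is a family of finite subsets of $\kappa$, that $c:\mathcal B\to\omega$, and that $d<\omega$. Assume that:

- every infinite subset of $\kappa$ contains members of $\mathcal B$ of every finite size;
- if $c(s)=c(t)$, then $s\cap t$ is the union of an initial segment of $s$ and at most $d$ further points.

Both conditions follow from the hypothesis of [7, Theorem 4.1].

Given $m$, let $\mathcal F_k$ consist of $\emptyset$, the $m$-element members of $\mathcal B$ of colour $k$, and their initial segments. If $s\in\mathcal B$ has $m$ elements, then there are at most $(m+1)^{d+1}$ sets $s\cap t$ with $t\in\mathcal F_{c(s)}$. For large $m$, the probability estimate in Lemma 2 therefore gives the required signs for $s$ and $\mathcal F_{c(s)}$. Section 3 now applies with $\kappa$ in place of $\omega_n$, provided we choose $s_i\in\mathcal B$ and $b(i)=c(s_i)$. So the theorem, including $(*)$, holds for $\kappa$.
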